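\documentclass[a4paper]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CH}{C^{\mathrm{HLF}}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{The Optimality Gap of Highest-Level-First Scheduling\\
for Stochastic Jobs with In-Tree Precedence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the expected makespan of jobs with random processing times and
in-tree precedence constraints on $m$ identical machines. The
highest-level-first rule is known to be suboptimal for $m\ge3$, and to have a
vanishing relative error as the number of jobs grows. We determine how much
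it can lose. For independent and identically distributed processing times
with unit mean, variance $\sigma^2>0$ and a finite exponential moment, the
largest optimality gap among instances with optimal value at most $t$ is of
order $\sqrt{t\log m}$, uniformly in $m\ge3$ and $t\ge K\log m$, for a
constant $K$. It is asymptotic to $\sigma\sqrt{2t\log m}$ when both $m$ and
$t/\log m$ grow large. We also give an explicit bound on the gap for
independent processing times with arbitrary, unequal distributions, and show
that a finite mean suffices for asymptotic optimality in the identically
distributed case.\\

\noindent\textbf{Keywords} stochastic scheduling, precedence constraints,
highest level first, makespan, sample-path bounds\\
\textbf{MSC2020} 90B36, 68M20, 60E15
\end{abstract}

\section{Introduction}

This paper concerns the scheduling of jobs with uncertain processing times on
parallel machines, when each job has at most one successor that must wait for
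it. Such in-tree precedence constraints describe assembly processes and
parallel computations in which partial results are merged. The objective is
to minimize the expected makespan, that is, the expected time until all jobs
are complete. The standard policy is the highest-level-first (HLF) rule, also
called the critical path rule, which gives priority to the available jobs
that lie farthest from the root.\\

For unit processing times HLF is optimal on any number of machines, as shown
by Hu~\cite{hu}. For unequal deterministic processing times,
Kaufman~\cite{kaufman} proved that it exceeds the optimum by at most the
length of the longest job. The stochastic problem was introduced by Chandy
and Reynolds~\cite{chandy}. They showed that HLF is optimal on two machines
for independent and identically distributed (i.i.d.) exponential processing
times, and that this fails on three machines. The two-machine result has been
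extended by Bruno~\cite{bruno}, Pinedo and Weiss~\cite{pinedo} and
Frostig~\cite{frostig}.\\

Much less is known for three or more machines. Graham's bound~\cite{graham}
guarantees that HLF is within a factor $2-1/m$ of the optimum. Papadimitriou
and Tsitsiklis~\cite{pt} proved that, for a fixed number of machines and
i.i.d.\ processing times that satisfy a regularity condition, this factor
tends to one as the number of jobs grows. The example of~\cite{chandy} and
the theorem of~\cite{pt} thus place the optimality gap somewhere between a
constant and a vanishing fraction of the makespan. As far as we are aware,
its order has remained open, even for three machines and exponential
processing times.\\

We settle this question. For light-tailed i.i.d.\ processing times we show
that the worst-case gap is of order $\sqrt{\OPT\log m}$, where $\OPT$ is the
optimal expected makespan. For fixed $m\ge3$ and $n$ jobs, the relative error
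of HLF is therefore $O(n^{-1/2})$. This rate is attained, so Kaufman's
constant bound has no stochastic counterpart. The result is uniform in $m$,
and shows that HLF is asymptotically optimal as soon as $\OPT/\log m$ tends
to infinity, and that this condition cannot be relaxed. For large $m$ we also
identify the leading constant.\\

The upper bounds rest on a sample-path comparison with two reference systems:
a single machine of speed $m$, and an unlimited number of machines of unit
speed. The comparison adapts the deterministic arguments
of~\cite{hu,kaufman} to a setting where priorities are based on means and not
on realized values. It reduces the problem to estimating the maximum of a
random walk indexed by the tree. As a further consequence we obtain a
two-moment version of Kaufman's bound for independent processing times with
arbitrary distributions. The lower bounds come from a family of trees in
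which HLF postpones several long chains in favor of work that precedes only
one chain.\\

Section~\ref{sec:model} introduces the model. Section~\ref{sec:general}
presents the sample-path comparison and the guarantees that hold for general
distributions, and Section~\ref{sec:gap} contains the sharp results on the
worst-case gap. The proofs are collected in Section~\ref{sec:proofs}, and
Section~\ref{sec:conclusion} discusses what remains open.

\section{Model description}\label{sec:model}

There are $m$ identical machines and a set $V$ of $n$ jobs, all present at
time zero. Each job has at most one immediate successor and there are no
cycles, so that the precedence graph is an \textit{in-forest}. A job without
successor is a root, a job without predecessors is a leaf, and an in-forest
with a single root is an \textit{in-tree}. We write $\mathcal P_v$ for the
path from $v$ to its root, both ends included. A job is \textit{available} if
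it is unfinished and all its predecessors are complete. An available job that
is not in service is \textit{waiting}.\\

The processing times $X_v$ are independent and strictly positive, with finite
means $\mu_v$ and variances $\sigma_v^2\le\infty$. We put
$\mu_{\max}=\max_v\mu_v$ and $Y_v=X_v-\mu_v$. For $S\subseteq V$ we write
$X(S)=\sum_{v\in S}X_v$, and similarly $\mu(S)$ and $Y(S)$. The
\textit{level} of job $v$ is $\ell_v=\mu(\mathcal P_v)$, and
\[
U_v=\{u\in V:\ell_u\ge\ell_v\}
\]
is the set of jobs whose level is at least that of $v$. Since levels decrease
toward the root, $U_v$ contains all predecessors of its elements. In the
\textit{i.i.d.\ model} all processing times are distributed as a random
variable $X$ with mean one and variance $\sigma^2$. The level $\ell_v$ is
then the number of jobs on $\mathcal P_v$.\\

A \textit{policy} serves at most $m$ available jobs at any time, each at unit
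rate. It may idle machines, and it may interrupt a job and resume it later.
It knows the graph and the distributions, but it learns about the processing
times only through the service attained and the completions observed so far.
The makespan is denoted by $C$, and $\OPT$ is the infimum of $\E[C]$ over all
policies. Since $C\ge X(V)/m$ and $C\ge X(\mathcal P_v)$ for every $v$, we
have
\begin{equation}\label{eq:trivial}
\OPT\ge\mu(V)/m,\qquad \OPT\ge\max_v\ell_v.
\end{equation}

An \textit{HLF policy} is a policy with the following two properties at all
times:
\begin{enumerate}
\item no machine is idle while a job is waiting;
\item no waiting job has a higher level than a job in service.
\end{enumerate}
Ties may be broken in any way. The makespan under an HLF policy is denoted by
$\CH$, and we call $\E[\CH]-\OPT$ its \textit{gap}. Logarithms are natural.

\begin{remark}
The usual non-preemptive rule, under which a free machine starts a waiting
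job of highest level, is an HLF policy in this sense. Indeed, when $r$ jobs
complete, at most $r$ jobs become available and at least $r$ machines are
free. A job that is left waiting therefore has a level no higher than that of
the highest job that was waiting before, so the second property is preserved.
\end{remark}

\section{Sample-path comparison and general guarantees}\label{sec:general}

We first bound the makespan of HLF by a quantity that involves no scheduling
decisions. For a given job $v$, the term $X(U_v)/m$ is the time that a single
machine of speed $m$ needs for the set $U_v$. The term $X(\mathcal P_v)$ is
the time needed for the path from $v$ if none of its jobs is delayed.

\begin{lemma}\label{lem:path}\emph{(Sample-path comparison).}
For every HLF policy and every realization of the processing times,
\begin{equation}
\CH\le\max_{v\in V}\left\{\frac{X(U_v)}{m}+X(\mathcal P_v)\right\}.
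\end{equation}
\end{lemma}

The same expression evaluated at the means,
\[
\Lambda=\max_{v\in V}\left\{\frac{\mu(U_v)}{m}+\ell_v\right\},
\]
is nearly a lower bound for every policy. This is the stochastic form of the
level bound of Hu~\cite{hu}.

\begin{lemma}\label{lem:lower}\emph{(Level bound).}
We have $\OPT\ge\Lambda-\mu_{\max}$.
\end{lemma}

Define the largest upward fluctuations of the two terms by
\[
Z^*=\max_{v\in V}Y(\mathcal P_v)^+,\qquad D^*=\max_{v\in V}Y(U_v)^+.
\]
Lemma~\ref{lem:path} gives $\CH\le\Lambda+Z^*+D^*/m$. Together with
Lemma~\ref{lem:lower} this yields
\begin{equation}\label{eq:master}
\E[\CH]-\OPT\le\mu_{\max}+\E[Z^*]+\frac{\E[D^*]}{m}.
\end{equation}
All our upper bounds on the gap are derived from~(\ref{eq:master}).

\begin{theorem}\label{th:general}\emph{(Arbitrary distributions).}
For every in-forest, every $m$ and every HLF policy,
\begin{equation}\label{eq:general}
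\E[\CH]\le\OPT+\mu_{\max}
+\Big(1+\frac1m\Big)\Big(\sum_{v\in V}\sigma_v^2\Big)^{1/2}.
\end{equation}
If the factor $1+1/m$ is increased to $2+1/m$, then $\OPT$ may be replaced by
the expected makespan of an optimal preemptive schedule that knows all
processing times in advance.
\end{theorem}

In the i.i.d.\ model this gives an explicit rate in the theorem of
Papadimitriou and Tsitsiklis~\cite{pt}. A truncation argument then removes
every condition on the distribution other than a finite mean.

\begin{corollary}\label{cor:iid}\emph{(Identical distributions).}
In the i.i.d.\ model,
\begin{equation}\label{eq:ratio}
\frac{\E[\CH]}{\OPT}\le1+\frac{(m+1)\sigma}{\sqrt n}+\frac mn.
\end{equation}
For fixed $m$ the ratio on the left tends to one as $n\to\infty$, uniformly
over in-forests and HLF policies, also when $\sigma=\infty$.
\end{corollary}

The results of this section are proved in
Subsections~\ref{sub:proof_path}--\ref{sub:proof_general}.

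\section{The worst-case gap}\label{sec:gap}

From here on we work in the i.i.d.\ model, and assume that $m\ge3$,
$\sigma>0$ and $\E[e^{\theta_0X}]<\infty$ for some $\theta_0>0$. This
includes exponential processing times. The constants $c$, $K$, $K_0$,
$K_1,\dots$ depend only on the distribution of $X$. The worst-case gap is
\[
\Gamma_m(t)=\sup\big\{\E[\CH]-\OPT\big\},
\]
where the supremum runs over all in-forests with $\OPT\le t$ and all HLF
policies on $m$ machines.

\subsection{Order and leading constant}

\begin{theorem}\label{th:order}\emph{(Order of the gap).}
There are constants $c,K>0$ such that for all $m\ge3$ and $t\ge K\log m$,
\begin{equation}
c\sqrt{t\log m}\le\Gamma_m(t)\le K\sqrt{t\log m}.
\end{equation}
More precisely, there is an in-tree with $t/2\le\OPT\le t$ on which a
non-preemptive policy outperforms every HLF policy by at least
$c\sqrt{t\log m}$.
\end{theorem}

\begin{theorem}\label{th:constant}\emph{(Leading constant).}
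If $m\to\infty$ and $t/\log m\to\infty$, then
\begin{equation}
\Gamma_m(t)=(1+o(1))\,\sigma\sqrt{2t\log m}.
\end{equation}
\end{theorem}

Theorem~\ref{th:order} has two immediate consequences. First, for fixed $m$
we have $n/m\le\OPT\le n$, so the rate $n^{-1/2}$ in~(\ref{eq:ratio}) is best
possible, whatever the tie-breaking rule. Second, the theorem locates the
range in which HLF is asymptotically optimal when the number of machines may
grow with the instance. If $\OPT\ge K\log m$, then
\[
\frac{\E[\CH]}{\OPT}\le1+K\sqrt{\frac{\log m}{\OPT}},
\]
which tends to one when $\OPT/\log m\to\infty$. Conversely, for every fixed
$a\ge K$ and every $m\ge3$ there is an in-tree with $\OPT\ge(a/2)\log m$ on
which the ratio is at least $1+c/\sqrt a$.

The two theorems follow from the two lemmas below, as shown in
Subsection~\ref{sub:proof_theorems}.

\subsection{Fluctuations along paths}

By~(\ref{eq:trivial}), an instance with $\OPT\le t$ has at most $t$ levels
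and at most $mt$ jobs. It may have close to $mt$ distinct paths, and a union
bound over these paths would produce $\log(mt)$ in place of $\log m$. The
loss can be avoided because a forest of this size has few long branches. Let
$\psi(\theta)=\log\E[e^{\theta(X-1)}]$.

\begin{lemma}\label{lem:chain}\emph{(Path fluctuations).}
Consider an in-forest with at most $t$ levels and at most $mt$ jobs. Let
$0<\delta\le1$ satisfy $\delta t\ge2\log m$, and let $0<\theta\le\theta_0$.
Then
\begin{equation}
\E[Z^*]\le\frac{\log(1+2m/\delta)+t\psi(\theta)}{\theta}
+K_1\Big(\log(mt)+\big(1+\log\tfrac1\delta\big)\sqrt{\delta t\log m}\Big).
\end{equation}
\end{lemma}

\subsection{Unfavorable trees}

For integers $h,d\ge1$ and $1\le q<m$, let $T(h,q,d)$ be the following
in-tree. There are $q+1$ chains of $h$ jobs each, numbered $0,\dots,q$, which
all precede a common root job. In addition, $d(m-q)$ leaves immediately
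precede the first job of chain~$0$. We call these leaves the
\textit{preparatory jobs}. Let $A$ be the total processing time of chain~$0$,
let $B_i$ be that of chain $i\ge1$, and put $B=\max_{1\le i\le q}B_i$.

The preparatory jobs have the highest level, so HLF devotes all machines to
them and delays every chain by about $d(1-q/m)$. The alternative is to start
chains $1,\dots,q$ at once. This delays chain~$0$ by about $d$, which is
somewhat longer, but the delay is harmless unless chain~$0$ finishes last.

\begin{lemma}\label{lem:tree}\emph{(Unfavorable trees).}
Let $h\ge\log m$. On $T(h,q,d)$ there is a non-preemptive policy with
makespan $C'$ such that
\begin{equation}\label{eq:treeopt}
\E[C']\le h+K_2\big(d+\sqrt{h\log m}\big),
\end{equation}
and such that for every HLF policy
\begin{equation}\label{eq:treegap}
\E[\CH]-\E[C']\ge d\Big(1-\frac qm-\Prob(A+d>B)\Big)
-\sigma\sqrt d-K_2\log(md).
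\end{equation}
\end{lemma}

\begin{remark}
Take $q=1$, $h$ large and $d$ a small multiple of $\sqrt h$. Then
$\Prob(A+d>B)$ is slightly above $1/2$, and the coefficient of $d$
in~(\ref{eq:treegap}) can be made positive exactly when $m\ge3$. This agrees
with the optimality of HLF on two machines with exponential processing
times~\cite{chandy}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:path}: Sample-path comparison}
\label{sub:proof_path}

We first observe that, for each $v$, the number of available jobs in $U_v$
never increases. After time zero, a job of $U_v$ can become available only
when one of its immediate predecessors completes. That predecessor belongs to
$U_v$, ceases to be available, and has no other immediate successor.

Start from a job that completes at time $\CH$, which is necessarily a root.
Move repeatedly to an immediate predecessor that completes last, until a leaf
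$w$ is reached. Each job of $\mathcal P_w$ other than $w$ becomes available
at the instant its predecessor on this path completes. If no job of
$\mathcal P_w$ ever waits, then $\CH=X(\mathcal P_w)$ and the lemma holds.

Otherwise, let $v$ be the job of $\mathcal P_w$ closest to the root that
waits at some time, and let $s$ be the supremum of the times at which it
waits. After time $s$ the remaining work on $\mathcal P_v$ is processed
without interruption. Hence
\[
\CH\le s+X(\mathcal P_v).
\]
Whenever $v$ waits, all machines serve jobs of level at least $\ell_v$, so at
least $m$ jobs of $U_v$ are available. By the initial observation, at least
$m$ jobs of $U_v$ are then available at every time in $[0,s)$. If at such a
time a machine were idle or served a job outside $U_v$, some job of $U_v$
would be waiting, contrary to the definition of an HLF policy. Thus all
machines work on $U_v$ throughout $[0,s)$. It follows that $ms\le X(U_v)$,
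which proves the lemma.

\subsection{Proof of Lemma~\ref{lem:lower}: Level bound}
\label{sub:proof_lower}

Fix a policy and a job $v$. If the policy is randomized, we condition on its
random choices. For $u\in U_v$, let $E_u$ be the event that $u$ is the last
job of $U_v$ to complete, with ties resolved by a fixed order. On $E_u$, job
$u$ completes no earlier than time $X(U_v)/m$. The jobs of
$\mathcal P_u\setminus\{u\}$ have received no service by then, and must be
processed one after another. Therefore
\begin{equation}\label{eq:lowerpath}
C\ge\frac{X(U_v)}{m}+\sum_{u\in U_v}\ind_{E_u}\,X(\mathcal P_u\setminus\{u\}).
\end{equation}

Consider two realizations that differ only in the processing times on
$\mathcal P_u\setminus\{u\}$. The two schedules agree up to the completion of
$u$, and at that instant it is decided whether $E_u$ occurs. Hence $E_u$ is a
function of the other processing times, and is independent of
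$X(\mathcal P_u\setminus\{u\})$. The latter has mean
$\ell_u-\mu_u\ge\ell_v-\mu_{\max}$. Taking expectations
in~(\ref{eq:lowerpath}) gives $\E[C]\ge\mu(U_v)/m+\ell_v-\mu_{\max}$, and
maximizing over $v$ completes the proof.

\subsection{Proofs of Theorem~\ref{th:general} and Corollary~\ref{cor:iid}}
\label{sub:proof_general}

\textit{A maximal inequality.} We may assume that all variances are finite,
and we claim that
\begin{equation}\label{eq:L2}
\E[(Z^*)^2]\le\sum_v\sigma_v^2,\qquad\E[(D^*)^2]\le\sum_v\sigma_v^2.
\end{equation}
We square a Lindley recursion, as in Kingman~\cite{kingman}, but here along a
tree. Write $u\to v$ if $u$ is an immediate predecessor of $v$, and define,
starting from the leaves,
\[
M_v=\Big(Y_v+\max_{u\to v}M_u\Big)^+,
\]
where an empty maximum is zero. By induction, $M_v$ is the positive part of
the largest sum of the $Y_u$ along a path that ends in $v$. The variable
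$Y_v$ has mean zero and is independent of $(M_u)_{u\to v}$, so
\[
\E[M_v^2]\le\sigma_v^2+\E\Big[\max_{u\to v}M_u^2\Big]
\le\sigma_v^2+\sum_{u\to v}\E[M_u^2].
\]
For a root $r$, iterating this bounds $\E[M_r^2]$ by the sum of the variances
in the tree of $r$. Since $(Z^*)^2\le\sum_rM_r^2$, the first inequality
in~(\ref{eq:L2}) follows. For the second, arrange all jobs in one auxiliary
chain in order of level, with a job of highest level as its root. Every set
$U_v$ is a path to the root of this chain, so the first inequality applies.\\

\textit{Proof of Theorem~\ref{th:general}.} Substituting~(\ref{eq:L2})
in~(\ref{eq:master}) gives~(\ref{eq:general}). For the second statement, note
that~(\ref{eq:lowerpath}) holds for every feasible schedule, including one
that knows the processing times. The set $\mathcal P_u\setminus\{u\}$ is
either empty or itself a path to a root. For a job $v$ that attains
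$\Lambda$, we thus obtain
\[
C\ge\Lambda-\mu_{\max}+\frac{Y(U_v)}{m}-\max_w\big(-Y(\mathcal P_w)\big)^+.
\]
The proof of~(\ref{eq:L2}) also applies to the variables $-Y_u$, so
$\E[C]\ge\Lambda-\mu_{\max}-(\sum_u\sigma_u^2)^{1/2}$. We combine this with
$\CH\le\Lambda+Z^*+D^*/m$.\\

\textit{Proof of Corollary~\ref{cor:iid}.} Inequality~(\ref{eq:ratio})
follows from~(\ref{eq:general}) and $\OPT\ge n/m$. For general $X$, fix $a>0$
and write $Y_v=Y_v'+Y_v''$, where $Y_v'=\min\{X_v,a\}-\E[\min\{X,a\}]$. Then
$Y_v'$ has variance at most $a^2$, and $\E|Y_v''|\le2\E[(X-a)^+]$. We
apply~(\ref{eq:L2}) to the $Y_v'$, and bound every sum of the $Y_v''$ by
$\sum_v|Y_v''|$. This shows that $\E[Z^*]$ and $\E[D^*]$ are both at most
$a\sqrt n+2n\E[(X-a)^+]$. By~(\ref{eq:master}),
\[
\frac{\E[\CH]}{\OPT}\le1+\frac mn
+(m+1)\Big(\frac{a}{\sqrt n}+2\E[(X-a)^+]\Big).
\]
Letting first $n\to\infty$ and then $a\to\infty$ completes the proof.

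\subsection{Proof of Lemma~\ref{lem:chain}: Path fluctuations}

Write $\lambda=\log m>1$. We have $\psi\ge0$ and
$\psi(\theta)\sim\sigma^2\theta^2/2$ as $\theta\to0$. In particular,
$\psi(\theta)\le\kappa\theta^2$ on $[0,\theta_0]$ for some constant $\kappa$.
Suppose that each of $S_1,\dots,S_N$ is a sum of at most $k$ distinct
variables $Y_v$, where different sums may overlap. Jensen's inequality gives
the standard estimate
\begin{equation}\label{eq:max}
\E\Big[\max_iS_i^+\Big]
\le\frac1\theta\log\Big(1+\sum_i\E[e^{\theta S_i}]\Big)
\le\frac{\log(1+N)+k\psi(\theta)}{\theta},\qquad0<\theta\le\theta_0.
\end{equation}
We use it within a chaining argument; see~\cite[Chapter~13]{blm} for this
technique.\\

\textit{Step 1: approximating paths.} Add a dummy job $o$ at level zero below
all roots. Write $Z_v=Y(\mathcal P_v)$ for $v\in V$, and $Z_o=0$. For $j\ge0$,
let $\pi_j(v)$ be the job on the path from $v$ to $o$ that has level
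\[
2^j\big(\lfloor\ell_v/2^j\rfloor-1\big)^+.
\]
It lies fewer than $2^{j+1}$ levels below $v$. If $\pi_j(v)=o$, then
$\pi_{j+1}(v)=o$ as well. Otherwise $a=\lfloor\ell_v/2^j\rfloor\ge2$, and the
levels of $\pi_j(v)$ and $\pi_{j+1}(v)$ are $2^j(a-1)$ and
$2^{j+1}(\lfloor a/2\rfloor-1)$. Hence $\pi_{j+1}(v)$ is determined by
$\pi_j(v)$, and lies $2^j$ or $2^{j+1}$ levels below it.

The map $\pi_j$ takes at most $mt/2^j$ values other than $o$. To see this,
choose for each such value $u$ a job $v$ with $\pi_j(v)=u$, and assign to $u$
the $2^j$ jobs of $\mathcal P_v$ with levels in $(\ell_u,\ell_u+2^j]$. Values
at different levels receive disjoint sets, because their levels are multiples
of $2^j$. Distinct values at the same level also receive disjoint sets,
because the path from any job to its root meets that level at most once.\\

\textit{Step 2: decomposition.} Define integers $j_0$ and $J$ by
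\[
\lambda\le2^{j_0}<2\lambda,\qquad\delta t/2<2^J\le\delta t.
\]
The assumption $\delta t\ge2\lambda$ ensures that $J\ge j_0$. For every job
$v$,
\begin{equation}\label{eq:decomp}
Z_v=\big(Z_v-Z_{\pi_{j_0}(v)}\big)
+\sum_{j=j_0}^{J-1}\big(Z_{\pi_j(v)}-Z_{\pi_{j+1}(v)}\big)+Z_{\pi_J(v)}.
\end{equation}
We bound the expected maximum over $v$ of the positive part of each term.\\

\textit{Step 3: estimates.} The first term in~(\ref{eq:decomp}) ranges over
at most $mt$ sums of at most $4\lambda$ variables. By~(\ref{eq:max}) with
parameter $\theta_0$, it contributes at most a constant times $\log(mt)$.

The term with index $j$ ranges over at most $mt/2^j$ nonempty sums of at most
$2^{j+1}$ variables. Since $2^j\le t$, we have
$\log(1+mt/2^j)\le2\lambda(1+\log(t/2^j))$. Applying~(\ref{eq:max}) with
parameter $\theta_0\sqrt{\lambda/2^j}\le\theta_0$ bounds the contribution of
this term by
\[
\sqrt{\lambda2^j}\,\Big(\frac{2}{\theta_0}\big(1+\log(t/2^j)\big)
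+2\kappa\theta_0\Big).
\]
For $j=J-i$ we have $2^j\le2^{-i}\delta t$ and $t/2^j\le2^{i+1}/\delta$.
Summing over $i\ge1$ therefore gives at most a constant times
$(1+\log(1/\delta))\sqrt{\delta t\lambda}$.

The last term ranges over at most $mt/2^J\le2m/\delta$ nonempty sums of at
most $t$ variables. By~(\ref{eq:max}) it contributes at most
$(\log(1+2m/\delta)+t\psi(\theta))/\theta$. Adding the three estimates proves
the lemma.

\subsection{Proof of Lemma~\ref{lem:tree}: Unfavorable trees}

Let $W$ be the sum and $M$ the maximum of the processing times of the
preparatory jobs, and let $R$ be the processing time of the root. Then
\begin{equation}\label{eq:WM}
\E[W]=d(m-q),\qquad\E\Big|\frac{W}{m-q}-d\Big|\le\sigma\sqrt d,\qquad
\E[M]\le K_3\log(md),
\end{equation}
where the last bound follows from~(\ref{eq:max}) with $k=1$ and
$\theta=\theta_0$.\\

\textit{HLF policies.} Let $\tau$ be the first time at which fewer than $m$
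preparatory jobs are unfinished. Before $\tau$, all machines serve
preparatory jobs, since these are available and have a higher level than all
other jobs. At time $\tau$ the remaining preparatory work is at most $mM$, so
$m\tau\ge W-mM$. None of the chains has received any service by then. Hence
\begin{equation}\label{eq:hlflow}
\CH\ge\frac Wm-M+\max\{A,B\}+R.
\end{equation}

\textit{The alternative policy.} Reserve one machine for each of the chains
$1,\dots,q$ from time zero. The other $m-q$ machines process the preparatory
jobs in a fixed order, without idling or preemption, and one of them then
processes chain~$0$. The root starts as soon as it is available. Every
preparatory job starts by time $W/(m-q)$, so all of them are complete by time
$W/(m-q)+M$. Consequently,
\begin{align}
C'&\le\max\{A+d,B\}+\Big|\frac{W}{m-q}-d\Big|+M+R\nonumber\\
&\le\max\{A,B\}+d\,\ind_{\{A+d>B\}}+\Big|\frac{W}{m-q}-d\Big|+M+R.
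\label{eq:altup}
\end{align}
Subtracting~(\ref{eq:altup}) from~(\ref{eq:hlflow}), taking expectations and
using~(\ref{eq:WM}) gives~(\ref{eq:treegap}). Finally, (\ref{eq:max}) with
$N=q+1\le m$, $k=h$ and $\theta=\theta_0\sqrt{(\log m)/h}$ yields
$\E[\max\{A,B\}]\le h+K_4\sqrt{h\log m}$. Since
$\log(md)\le d+\sqrt{h\log m}$, inequality~(\ref{eq:treeopt}) follows
from~(\ref{eq:WM}) and~(\ref{eq:altup}).

\subsection{Proofs of Theorems~\ref{th:order} and~\ref{th:constant}}
\label{sub:proof_theorems}

We again write $\lambda=\log m$.

\subsubsection{Upper bounds}

Let $\OPT\le t$ with $t\ge2\lambda$. By~(\ref{eq:trivial}) the forest has at
most $t$ levels and at most $mt$ jobs. Then~(\ref{eq:master})
and~(\ref{eq:L2}) give
\begin{equation}\label{eq:gapZ}
\E[\CH]-\OPT\le1+\sigma\sqrt{t/m}+\E[Z^*].
\end{equation}
For Theorem~\ref{th:order}, apply Lemma~\ref{lem:chain} with $\delta=1$ and
$\theta=\theta_0\sqrt{\lambda/t}$. Because $\psi(\theta)\le\kappa\theta^2$
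and $\log(mt)\le\lambda+\sqrt t\le2\sqrt{t\lambda}$, every term is at most a
constant times $\sqrt{t\lambda}$.

For Theorem~\ref{th:constant}, fix $\delta\in(0,1)$ and take
$\theta=\sigma^{-1}\sqrt{2\lambda/t}$. As $m\to\infty$ and
$t/\lambda\to\infty$ we have $\theta\to0$, so the conditions of
Lemma~\ref{lem:chain} eventually hold, and
\[
\frac{\log(1+2m/\delta)+t\psi(\theta)}{\theta}
=(1+o(1))\,\sigma\sqrt{2t\lambda}.
\]
The terms $\log(mt)$ and $1+\sigma\sqrt{t/m}$ are $o(\sqrt{t\lambda})$. Hence
(\ref{eq:gapZ}) gives
\[
\limsup\frac{\Gamma_m(t)}{\sqrt{t\lambda}}
\le\sigma\sqrt2+K_1\big(1+\log\tfrac1\delta\big)\sqrt\delta,
\]
and we let $\delta\to0$.

\subsubsection{The longest chain}

We use the moderate deviation principle~\cite[Theorem~3.7.1]{dz}. Under our
assumptions it states that, if $a\to\infty$ and $a/\sqrt h\to0$, then
\[
\log\Prob\big(B_1\ge h+a\sigma\sqrt h\big)=-(1+o(1))\,a^2/2.
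\]
Fix $\gamma\in(0,1)$, let $q\to\infty$ and $h/\log q\to\infty$, and take
$a=\gamma\sqrt{2\log q}$. The above probability equals $q^{-\gamma^2+o(1)}$.
Since $B_1,\dots,B_q$ are independent, we obtain
\begin{equation}\label{eq:longest}
\Prob\big(B<h+\gamma\sigma\sqrt{2h\log q}\big)
\le\exp\big(-q^{1-\gamma^2+o(1)}\big)\longrightarrow0.
\end{equation}

\subsubsection{Lower bound in Theorem~\ref{th:constant}}

Fix $\varepsilon\in(0,1)$ and consider $T(h,q,d)$ with
\[
h=\lfloor(1-\varepsilon)t\rfloor,\qquad q=\lfloor m/\lambda\rfloor,\qquad
d=\big\lfloor(1-\varepsilon)\sigma\sqrt{2h\lambda}\big\rfloor.
\]
Then $q/m\to0$, $\log q\sim\lambda$, $\lambda=o(d)$ and $d=o(h)$.
By~(\ref{eq:treeopt}), eventually $\OPT\le t$. Chebyshev's inequality shows
that $(A-h)/\sqrt{h\lambda}\to0$ in probability. Together
with~(\ref{eq:longest}) for $\gamma=1-\varepsilon/2$, this gives
$\Prob(A+d>B)\to0$. Hence~(\ref{eq:treegap}) yields
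\[
\Gamma_m(t)\ge(1-o(1))\,d
=(1-o(1))(1-\varepsilon)^{3/2}\,\sigma\sqrt{2t\lambda}.
\]
Letting $\varepsilon\to0$ completes the proof of Theorem~\ref{th:constant}.

\subsubsection{Lower bound in Theorem~\ref{th:order}}

Let $q=\lfloor m/3\rfloor$, so that $1-q/m\ge2/3$. We claim that there are
constants $\varepsilon\in(0,\sigma/2]$ and $K_0$ such that
\begin{equation}\label{eq:claim}
\Prob\big(A+\varepsilon\sqrt{h\lambda}>B\big)\le\frac35
\qquad\text{for all }m\ge3\text{ and }h\ge K_0\lambda.
\end{equation}

\textit{Large $m$.} We have $\log q\sim\lambda$ as $m\to\infty$.
By~(\ref{eq:longest}) with $\gamma=3/4$, there are $m_0$ and $K_0$ such that
\[
\Prob\big(B<h+\sigma\sqrt{h\lambda}\big)\le\frac14
\qquad\text{for }m\ge m_0\text{ and }h\ge K_0\lambda.
\]
We may assume that $\log m_0\ge16$. For $m\ge m_0$, Chebyshev's inequality
then gives $\Prob(A>h+\frac\sigma2\sqrt{h\lambda})\le4/\lambda\le1/4$. For
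these $m$ and any $\varepsilon\le\sigma/2$, the probability
in~(\ref{eq:claim}) is therefore at most $1/2$.

\textit{Bounded $m$.} For $3\le m<m_0$, that probability is at most
$\Prob(B_1-A<\varepsilon\sqrt{h\log m_0})$. By the central limit theorem,
this converges as $h\to\infty$ to
$\Phi(\varepsilon\sqrt{\log m_0}/(\sigma\sqrt2))$, where $\Phi$ is the
standard normal distribution function. We choose $\varepsilon$ so small that
the limit is below $3/5$, and increase $K_0$ if necessary. This
proves~(\ref{eq:claim}).\\

Now let $t\ge K\lambda$, $h=\lfloor t/2\rfloor$ and
$d=\lfloor\varepsilon\sqrt{h\lambda}\rfloor$. By choosing $K$ large we can
make both $h/\lambda$ and $d/\lambda$ as large as we wish, uniformly in $m$
and $t$. For a suitable $K$ we thus have $h\ge\max\{K_0,1\}\lambda$ and
$d\ge1$, as well as
\[
K_2\big(d+\sqrt{h\lambda}\big)\le h,\qquad
\sigma\sqrt d+K_2\log(md)\le\frac{d}{30}.
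\]
The tree $T(h,q,d)$ has $h+2$ levels, so (\ref{eq:trivial})
and~(\ref{eq:treeopt}) give $t/2\le\OPT\le t$. By~(\ref{eq:treegap})
and~(\ref{eq:claim}), every HLF policy satisfies
\[
\E[\CH]-\E[C']\ge d\Big(\frac23-\frac35\Big)-\frac{d}{30}=\frac{d}{30}
\ge c\sqrt{t\lambda}.
\]
This completes the proof of Theorem~\ref{th:order}.

\section{Conclusion and outlook}\label{sec:conclusion}

We have determined the worst-case loss of the highest-level-first rule on
three or more machines. For light-tailed i.i.d.\ processing times it is of
order $\sqrt{\OPT\log m}$. For many machines it is asymptotically equal to
the expected largest deviation among $m$ independent chains of length $\OPT$.
Levels take no account of these deviations, and the trees of
Section~\ref{sec:gap} show that a better policy can hide an equally long
stretch of other work behind them.

Our results do not describe an optimal policy for $m\ge3$, and they do not
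identify the leading constant of $\Gamma_m(t)/\sqrt t$ for a fixed number of
machines. It would also be of interest to know whether a simple correction of
the levels, reflecting the number of competing chains, reduces the gap to a
smaller order.

The sample-path comparison uses the in-forest structure through the fact that
a completion releases at most one job. For out-forests this fails, and a
different argument would be needed to determine the gap in that setting.

\end{document}
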